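\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathbf d}
\newcommand{\M}{\mathbf M}
\newcommand{\T}{\mathbf T}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\Lam}{\mathbf\Lambda}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rep}{\mathbf{rep}}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\profile}{profile}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\In}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

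\begin{document}
\pagestyle{plain}

\title{A short proof of the rule for\\ $GL$-multiplicities of $A_n$-quiver loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Cavey--Hardt--Yong rule for decomposing the coordinate ring of a type $A$ quiver orbit closure into irreducible $GL$-representations, for every orientation. We show that each multiplicity is a multiplicity for a bipartite quiver, where ordinary RSK computes it. The matching bijection fills each phantom region with a Hankel matrix.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Orbit closures of type $A$ quiver representations include the determinantal varieties and the irreducible varieties of complexes. They were related to Schubert varieties by Zelevinsky \cite{Zel} and Lakshmibai--Magyar \cite{LM} in the equioriented case, and by Kinser--Rajchgot \cite{KR} in general. Their torus characters are computed in \cite{KMS,KKR}. For varieties of complexes, the decomposition of the coordinate ring under the base change group goes back to De Concini--Strickland \cite{DS}.

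Recently, Cavey--Hardt--Yong \cite{CHY} found a positive rule for this decomposition that covers all type $A$ orbit closures. Their proof, the only one we know of, builds a crystal on the objects of the rule using rational insertion \cite{Stembridge,Stroomer}. It then extracts the character of that crystal from a pipe dream formula.

We prove the same rule without crystals, rational tableaux or pipe dreams. Besides textbook facts, we use only two published theorems, from \cite{KR} and \cite{WY}. Both are also inputs to the proof in \cite{CHY}.

\subsection{Main result}\label{sec:main}

All definitions in this subsection come from \cite{CHY}.

Let $Q$ be an orientation of the path with vertices $1,\dots,n$, and let $\dd=(d_1,\dots,d_n)$. A point of $\rep_Q(\dd)$ is a tuple of complex matrices $(X_1,\dots,X_{n-1})$, where $X_i$ sits on the arrow joining $i$ and $i+1$. We write these matrices transposed, so that rows belong to the tail of the arrow and columns to its head. The group $GL=\prod_i GL_{d_i}$ acts by base change. Fix a point $L$, with orbit $\Omega^\circ$ and orbit closure $\Omega$. For a dominant weight $\Lam=(\Lambda_1,\dots,\Lambda_n)$, with $\Lambda_i\in\Z^{d_i}$, let $m_{\Omega,\Lam}$ be the multiplicity in $\C[\Omega]$ of the irreducible module $V_\Lam$ of highest weight $\Lam$.

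A \emph{through vertex} is one that is neither a source nor a sink. To \emph{double} a through vertex $j$ is to make the replacement
\begin{equation}\label{eq:double}
\xrightarrow{\ L_{j-1}\ } j \xrightarrow{\ L_j\ }
\qquad\leadsto\qquad
\xrightarrow{\ L_{j-1}\ } j \xleftarrow{\ I\ } j' \xrightarrow{\ L_j\ },
\end{equation}
or the same replacement with all arrows reversed. Here $d_{j'}=d_j$ and $I$ is the identity matrix. Doubling all through vertices gives a bipartite quiver $\widetilde Q$.

The \emph{$Q$-shape} has one rectangular region $\R_p$ for the $p$-th arrow of $\widetilde Q$, of the same size as the matrix on that arrow. The region $\R_{p+1}$ lies directly to the right of $\R_p$ if the two arrows share their tail, and directly above $\R_p$ if they share their head. Regions of new arrows are called \emph{phantom}. Put $\R_{[p,q]}=\R_p\cup\dots\cup\R_q$. Write $L$ and the identity matrices in their regions, and let $r_{[p,q]}$ be the rank of the part in $\R_{[p,q]}$, padded with zeros. For instance, $1\to2\to3\leftarrow4$ gives
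\[
\begin{pmatrix} & L_3\\ I & L_2\\ L_1 & \end{pmatrix},
\qquad\text{with $\R_2$ phantom.}
\]

A \emph{filling} $\M=(M_1,\dots,M_{n-1})$ puts a nonnegative integer matrix in each non-phantom region. An \emph{antidiagonal} of $\M$ is a sequence of positions, each strictly south and strictly west of the one before, all of which are phantom or hold a positive entry. The set $\Adm(\Omega)$ of \emph{admissible} fillings consists of those $\M$ whose antidiagonals inside $\R_{[p,q]}$ have length at most $r_{[p,q]}$, for all $p\le q$.

Let $M$ be a nonnegative integer matrix with $d$ columns. Traverse its columns from left to right, each from top to bottom, and write $M_{ab}$ copies of $a$ at position $(a,b)$. This gives the word $\row(M)$. Set $\col(M)=\row(M^{\mathsf T})$. To get $\col^*(M)$, reverse $\col(M)$ and substitute for each letter $b$ the word $d\,(d-1)\cdots 1$ with $b$ left out.

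The \emph{reading word} of $\M$ at vertex $i$ is a word for $M_{i-1}$ followed by a word for $M_i$. For each of the two we take $\row$ if $i$ is the tail of the arrow and $\col^*$ if $i$ is its head; $M_0$ and $M_n$ are empty. The filling is \emph{highest-weight} if all $n$ reading words have \emph{supersemistandard} RSK insertion tableaux, meaning that row $a$ contains only the letter $a$. Let $\lambda^{(i)}$ be the shape at vertex $i$, and let $\Delta_i$ be the total of the entries on arrows with head $i$. With $\one=(1,\dots,1)$, set
\[
\profile(\M)=\bigl(\lambda^{(i)}-\Delta_i\one\bigr)_{i=1}^n .
\]

\begin{theorem}[{\cite[Theorem~1.1]{CHY}}]\label{thm:main}
For every $Q$, $\dd$, $\Omega$ and dominant $\Lam$, the multiplicity $m_{\Omega,\Lam}$ equals
\[
c_{\Omega,\Lam}:=\#\{\M\in\Adm(\Omega):\ \M\text{ is highest-weight and }\profile(\M)=\Lam\}.
\]
\end{theorem}

\subsection{Proof methods and organization of the paper}

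Section~\ref{sec:prelim} states the results we quote and rewrites the highest-weight condition in terms of walks.

Section~\ref{sec:bip} treats bipartite quivers, which have no phantom regions. There the admissible fillings are standard monomials. This is also observed in \cite[Proposition~5.4]{CHY}; our derivation needs no description of the permutation attached to $\Omega$. Ordinary RSK then sorts these monomials into irreducible characters. Applying RSK to determinantal initial ideals is an idea of Sturmfels \cite{Sturmfels}. Price--Stelzer--Yong \cite{PSY1,PSY2} obtain multiplicity rules in this way using the bicrystal operators of \cite{DK,vL}. Our argument is a version of theirs that replaces a whole tableau in one step.

The new ingredient, in Section~\ref{sec:phantom}, is to compare the two sides of Theorem~\ref{thm:main} before and after doubling one vertex. The doubling and its geometry are due to \cite[\S5]{KR}. Inverting the determinant of the new arrow shows that each multiplicity for $\Omega$ is a multiplicity for the doubled locus, with a rectangular weight at the new vertex. That weight forces the filling of the former phantom region to be an explicit Hankel matrix. We check that this matrix carries antidiagonals as long as those of the whole region. Two devices in that check also occur in the proof of \cite[Theorem~4.1]{CHY}: routing an antidiagonal through a southeast square of the phantom region, and extending it by a matched letter.

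Section~\ref{sec:proof} concludes by induction. The crystal structure and the monomial character formula for general $Q$ are further results of \cite{CHY}, which we neither use nor reprove.

\section{Preliminaries}\label{sec:prelim}

\subsection{RSK insertion}

Write $P(w)$ for the insertion tableau of a word $w$ in the alphabet $[d]=\{1,\dots,d\}$. Call $w$ \emph{high} if every suffix has weakly decreasing content, and \emph{low} if every prefix has weakly increasing content. We use four facts from \cite[Chapters~2--5 and \S A.1]{Fulton}.

\begin{itemize}
\item[(R1)] The map $M\mapsto(P(\row(M)),P(\col(M)))$ is a bijection from $k\times l$ nonnegative integer matrices to pairs of semistandard tableaux of equal shape, with entries in $[k]$ and $[l]$ respectively.
\item[(R2)] The relation $P(u)=P(v)$ is preserved by concatenation, and by deleting all letters outside a given interval.
\item[(R3)] The number of rows of $P(w)$ is the greatest length of a strictly decreasing subsequence of $w$. For $w=\col(M)$, this is the greatest length of an antidiagonal of $M$.
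\item[(R4)] For a partition $\lambda\in\Z^d$, let $T^+_\lambda$ and $T^-_\lambda$ be the unique tableaux of shape $\lambda$ whose contents are $\lambda$ and the reverse of $\lambda$. Thus $T^+_\lambda$ is supersemistandard. A word $w$ is high if and only if $P(w)$ is some $T_\lambda^+$, and low if and only if $P(w)$ is some $T_\lambda^-$.
\end{itemize}

\subsection{Weights and walks}

The group acts on functions by $(gf)(X)=f(g^{-1}X)$. So the coordinate in position $(a,b)$ of an arrow has torus weight $e_a$ at the tail and $-e_b$ at the head. Let $z^\M$ be the monomial with exponents $\M$, and let $\wt(\M)$ be its weight.

The coordinates of $\wt(\M)$ at the vertices $1,\dots,i$ add up to plus or minus the sum of the entries of $M_i$. Hence there are finitely many fillings of each weight, and every $m_{\Omega,\Lam}$ is finite.

For a matrix $M$, define two sequences of steps:
\begin{itemize}
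\item $\Out(M)$ has a step $e_a$ for each letter $a$ of $\row(M)$, read from right to left;
\item $\In(M)$ has a step $-e_b$ for each letter $b$ of $\col(M)$, read from left to right.
\end{itemize}
The \emph{walk} of $\M$ at vertex $i$ starts at $0\in\Z^{d_i}$, takes the steps of $M_i$, and then takes those of $M_{i-1}$. For each matrix it uses $\Out$ if $i$ is the tail and $\In$ if $i$ is the head. The walk ends at $\wt(\M)_i$. Call a walk \emph{dominant} if all of its points are weakly decreasing vectors. Starting from $0$, the walk $\Out(M)$ is dominant exactly when $\row(M)$ is high, and $\In(M)$ is dominant exactly when $\col(M)$ is low.

\begin{lemma}\label{lem:walk}
A filling $\M$ is highest-weight if and only if all its walks are dominant. In that case $\profile(\M)=\wt(\M)$.
\end{lemma}

\begin{proof}
By (R4), highest-weight means that each reading word is high. Read such a word from right to left and keep track of the content. A letter $a$ of a row word adds $e_a$. The factor of a $\col^*$ word that replaces $b$ adds $\one-e_b$. So between factors we see the points of the walk, up to multiples of $\one$. Within a factor we meet $a$ before $a+1$, so the excess of $a$'s over $(a+1)$'s is never less than the smaller of its values at the two ends. This proves the first claim. The total content at vertex $i$ is $\wt(\M)_i+\Delta_i\one$, which proves the second.
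\end{proof}

We write $\sigma(x_1,\dots,x_d)=(-x_d,\dots,-x_1)$. This map preserves dominance.

\subsection{Kazhdan--Lusztig ideals}

Let $Z$ be a $k\times l$ matrix of indeterminates. Order monomials lexicographically, with variables in columns further right being larger, and ties broken in favor of the higher row. The leading monomial of a minor of $Z$ is then the product along its antidiagonal. Put
\[
\widehat Z=\begin{pmatrix} Z & I_k\\ I_l & 0\end{pmatrix}.
\]
For a permutation matrix $v$ of size $k+l$, let $r_v(p,q)$ be the rank of its northwest $p\times q$ submatrix. The \emph{Kazhdan--Lusztig ideal} $I_v\subseteq\C[Z]$ is generated by the minors of size $r_v(p,q)+1$ of the northwest $p\times q$ submatrix of $\widehat Z$, for all $p,q$.

\begin{theorem}[{\cite[Main Theorem~2.1]{WY}}]\label{thm:WY}
These minors form a Gr\"obner basis of $I_v$.
\end{theorem}

The matrices in \cite{WY} are ours turned upside down.

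\begin{theorem}[{\cite[Theorem~4.12]{KR}; see also \cite[\S2.5]{KKR}}]\label{thm:KR}
Let $Q$ be bipartite, and let the bounding rectangle of the $Q$-shape be $k\times l$. Regard $\rep_Q(\dd)$ as the space of $k\times l$ matrices that vanish outside the $Q$-shape. Then the ideal of $\Omega$ in $\C[Z]$ is $I_v$ for some $v$.
\end{theorem}

Expanding along the rows and columns without variables shows that a minor of $\widehat Z$ is either constant or, up to sign, a minor of $Z$. We need the two theorems only through the following consequence.

\begin{corollary}\label{cor:minors}
If $Q$ is bipartite, the ideal of $\Omega$ has a Gr\"obner basis consisting of minors of $Z$.
\end{corollary}

\section{The bipartite case}\label{sec:bip}

In this section $Q$ is bipartite. Each source $x$ owns $d_x$ consecutive rows of the bounding rectangle, and each sink $x$ owns $d_x$ consecutive columns. We call these the \emph{strip} of $x$. The strip meets the $Q$-shape in $\R_{x-1}\cup\R_x$, and $GL_{d_x}$ acts on it by row or column operations.

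\subsection{Standard monomials}

\begin{proposition}\label{prop:basis}
The monomials $z^\M$ with $\M\in\Adm(\Omega)$ form a basis of $\C[\Omega]$.
\end{proposition}

\begin{proof}
We show that they are the standard monomials. Variables outside the $Q$-shape vanish on $\Omega$. So does any minor whose antidiagonal lies in $\R_{[p,q]}$ and has length $r_{[p,q]}+1$. Hence standard monomials are admissible.

For the converse, let $D$ be an antidiagonal of an admissible filling. By Corollary~\ref{cor:minors}, it is enough to show that the minor with antidiagonal $D$ does not vanish on $\Omega$. For a set $S$ of vertices, let $X_S$ be the submatrix of $X$ on the rows and columns owned by $S$, and let $D_S$ be the part of $D$ inside it. Start with $X=L$. Then $X_S$ is a direct sum over the maximal runs of consecutive vertices in $S$, so admissibility gives
\begin{equation}\label{eq:rank}
\rank X_S\ \ge\ |D_S|\qquad\text{for all }S.
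\end{equation}

Suppose that $D$ has $t$ positions in the strip of $x$. Act on $X$ by a generic element of $GL_{d_x}$, and keep only the $t$ rows or columns of this strip that meet $D$. These are $t$ generic vectors in the span of the strip. For $S\ni x$, the new rank of $X_S$ is therefore
\[
\min\bigl(\rank X_S,\ \rank X_{S\setminus\{x\}}+t\bigr).
\]
Since $|D_S|\le|D_{S\setminus\{x\}}|+t$, the inequalities \eqref{eq:rank} still hold. Do this at each vertex in turn. What remains is the submatrix, on the rows and columns of $D$, of a point of $\Omega^\circ$. It has rank $|D|$ by \eqref{eq:rank}.
\end{proof}

\subsection{From matrices to tableaux}

\begin{proposition}\label{prop:bip}
Theorem~\ref{thm:main} holds when $Q$ is bipartite.
\end{proposition}

\begin{proof}
Let $W_x$ be the matrix with which $\M$ fills $\R_{x-1}\cup\R_x$. Set $P_x(\M)=P(\row(W_x))$ if $x$ is a source, and $P_x(\M)=P(\col(W_x))$ if $x$ is a sink. For a tuple $\T=(T_x)$ of tableaux, where $T_x$ has entries in $[d_x]$, let $f(\T)$ count the admissible $\M$ with $P_x(\M)=T_x$ for all $x$. We claim that $f(\T)$ depends only on the tuple $\boldsymbol\lambda=(\lambda_x)$ of shapes.

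It suffices to change one tableau $T_x$ to another tableau $T'_x$ of the same shape. We take $x$ to be a source; for a sink, exchange rows and columns. Given $\M$ counted by $f(\T)$, use (R1) to replace $W_x$ by the unique matrix $W'$ with
\[
P(\row(W'))=T'_x,\qquad P(\col(W'))=P(\col(W_x)).
\]
Call the resulting filling $\M'$. By (R2), the restrictions of $W_x$ and $W'$ to any interval $J$ of columns have column words with the same insertion tableau. This has two consequences.
\begin{itemize}
\item We have $P_y(\M')=P_y(\M)$ for $y\ne x$. Only the neighbors $y$ of $x$ need attention. Each is a sink, and $\col(W_y)$ is a concatenation of the column words of its regions. Take for $J$ the columns of the region shared by $x$ and $y$, and apply (R2).
\item The filling $\M'$ is admissible. Let $D$ be an antidiagonal of $\M'$ in $\R_{[p,q]}$, and let $J$ be the interval of columns spanned by its positions in $W'$. By (R3), these positions can be exchanged for an equally long antidiagonal of $W_x$ in the columns $J$. The result is an antidiagonal of $\M$ in $\R_{[p,q]}$, so $|D|\le r_{[p,q]}$.
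\end{itemize}
The same construction with $T_x$ and $T'_x$ interchanged is inverse to $\M\mapsto\M'$. This proves the claim, and we may write $f(\boldsymbol\lambda)$ for $f(\T)$.

The weight of $\M$ at $x$ is the content of $P_x(\M)$ at a source, and its negative at a sink. Let $\mathsf z^{(x)}$ denote the torus coordinates at $x$. Proposition~\ref{prop:basis} gives, degree by degree,
\[
\operatorname{char}\C[\Omega]
=\sum_{\boldsymbol\lambda}f(\boldsymbol\lambda)
\prod_{x\text{ source}}s_{\lambda_x}\bigl(\mathsf z^{(x)}\bigr)
\prod_{x\text{ sink}}s_{\lambda_x}\bigl(1/\mathsf z^{(x)}\bigr).
\]
The product of Schur polynomials is the character of $V_\Lam$, where $\Lambda_x=\lambda_x$ at sources and $\Lambda_x=\sigma(\lambda_x)$ at sinks. Hence $m_{\Omega,\Lam}=f(\boldsymbol\lambda)$.

Finally, the walk at $x$ is $\Out(W_x)$ at a source and $\In(W_x)$ at a sink. By Lemma~\ref{lem:walk} and (R4), $\M$ is highest-weight of profile $\Lam$ exactly when $P_x(\M)=T^+_{\lambda_x}$ at sources and $P_x(\M)=T^-_{\lambda_x}$ at sinks. So $c_{\Omega,\Lam}=f(\boldsymbol\lambda)$ too. If $\Lam$ does not arise from any $\boldsymbol\lambda$, both numbers are zero.
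\end{proof}

\section{Phantom regions and Hankel matrices}\label{sec:phantom}

Let $j$ be a through vertex of $Q$, and put $d=d_j$. Doubling $j$ alone gives a quiver $Q'$, a point $L'$, and its orbit closure $\Omega'$ under $GL\times H$, where $H=GL_d$ acts at $j'$. The $Q'$-shape and its ranks $r_{[p,q]}$ are the same as for $Q$. The only change is that the region $\F$ of the new arrow is no longer phantom.

Let $\theta$ be the weight equal to $\one$ at the tail of the new arrow, $-\one$ at its head, and $0$ elsewhere. We extend weights of $GL$ by $0$ at $j'$.

\subsection{Inverting a determinant}

\begin{proposition}\label{prop:local}
For each $\Lam$, we have $m_{\Omega,\Lam}=m_{\Omega',\Lam+N\theta}$ for all large $N$.
\end{proposition}

\begin{proof}
Let $\iota(X)$ be the representation of $Q'$ obtained from $X$ by putting $I$ on the new arrow. Then $\iota(gX)=(g,g_j)\,\iota(X)$ for $g\in GL$. Let $\delta$ be the determinant of the matrix on the new arrow. It spans a one-dimensional module of weight $\theta$.

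The map $(h,X)\mapsto h\,\iota(X)$ is an isomorphism from $H\times\rep_Q(\dd)$ onto the open set $\{\delta\neq0\}$, since $h$ can be read off from the new arrow. It carries $H\times\Omega^\circ$ onto the orbit of $L'$. Taking closures, it carries $H\times\Omega$ onto $\Omega'\cap\{\delta\ne0\}$. So pulling back along $\iota$ gives an isomorphism of $GL$-modules
\[
\bigl(\C[\Omega'][\delta^{-1}]\bigr)^H\cong\C[\Omega].
\]
The ring $\C[\Omega']$ is a domain, so its localization is the increasing union of the submodules $\delta^{-N}\C[\Omega']$. The multiplicity of $V_\Lam$, with $H$ acting trivially, in the $N$-th submodule is $m_{\Omega',\Lam+N\theta}$. These integers increase to the finite limit $m_{\Omega,\Lam}$.
\end{proof}

\subsection{The Hankel filling}

For the rest of this section the arrows at $j$ point to the right, as in \eqref{eq:double}. Fix a filling $\M$ for $Q$, and write $A=M_{j-1}$ and $B=M_j$. For a $d\times d$ nonnegative integer matrix $\Phi$, let $\M^\Phi$ be the filling for $Q'$ that adds $\Phi$ in $\F$. Near $\F$ it looks like
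\[
\begin{pmatrix}\Phi & B\\ A & \end{pmatrix}.
\]
The walks of $\M$ and $\M^\Phi$ agree away from $j$ and $j'$. The remaining ones are
\[
\begin{array}{ll}
\M\text{ at }j: & \Out(B),\text{ then }\In(A);\\[2pt]
\M^\Phi\text{ at }j': & \Out(B),\text{ then }\Out(\Phi);\\[2pt]
\M^\Phi\text{ at }j: & \In(\Phi),\text{ then }\In(A).
\end{array}
\]

Let $\beta$ be the vector of row sums of $B$, which is the endpoint of $\Out(B)$. Let $N$ be an integer greater than the sum of the entries of $B$. When $\beta$ is weakly decreasing, define a Hankel matrix $\Gamma$ by $\Gamma_{ab}=\gamma_{a+b-d-1}$, where
\[
\gamma_t=0\quad(t<0),\qquad \gamma_0=N-\beta_1>0,\qquad \gamma_t=\beta_t-\beta_{t+1}\quad(0<t<d).
\]

\begin{lemma}\label{lem:hankel}
The filling $\M^\Phi$ is highest-weight with weight $N\one$ at $j'$ if and only if $\M$ is highest-weight and $\Phi=\Gamma$. In that case $\wt(\M^\Phi)=\wt(\M)+N\theta$.
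\end{lemma}

\begin{proof}
Both conditions force $\Out(B)$ to be dominant, so assume that it is. The walk at $j'$ ends at $N\one$ exactly when $\Phi$ has row sums $N\one-\beta$. The points of its second part are then obtained by subtracting from $N\one$ the contents of the prefixes of $\row(\Phi)$. So this walk is dominant exactly when $\row(\Phi)$ is low. The first part $\In(\Phi)$ of the walk at $j$ is dominant exactly when $\col(\Phi)$ is low.

At most one $\Phi$ has these three properties. Indeed, by (R4) both of its tableaux equal $T^-_\lambda$, where $\lambda$ is the reverse of $N\one-\beta$, and (R1) applies.

The matrix $\Gamma$ has all three. Its $a$-th row sum is $\gamma_0+\dots+\gamma_{a-1}=N-\beta_a$. For $a<d$ we have $\Gamma_{a,1}=0$ and $\Gamma_{a,b+1}=\Gamma_{a+1,b}$. So in $\row(\Gamma)$ the letters $a$ from each column are matched with equally many letters $a+1$ from the previous column, and the word is low. As $\Gamma$ is symmetric, $\col(\Gamma)=\row(\Gamma)$.

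By symmetry again, $\In(\Gamma)$ ends at $\beta-N\one$. Hence the part $\In(A)$ of the walk of $\M^\Gamma$ at $j$ is the translate by $-N\one$ of the same part of the walk of $\M$. Translation by $-N\one$ preserves dominance, and both assertions follow.
\end{proof}

\begin{example}
Take the filling for $\C^3\to\C^3\to\C^3\leftarrow\C^2$ that follows Theorem~1.1 in \cite{CHY}. It has $\beta=(1,0,0)$. For $N=2$, and with $\Gamma$ in bold,
\[
\M^\Gamma=\left(\begin{array}{ccc|ccc}
 & & &0&0&1\\
 & & &0&0&0\\ \hline
\mathbf0&\mathbf0&\mathbf1&0&0&1\\
\mathbf0&\mathbf1&\mathbf1&0&0&0\\
\mathbf1&\mathbf1&\mathbf0&0&0&0\\ \hline
0&0&2& & & \\
0&1&0& & & \\
0&0&0& & &
\end{array}\right).
\]
The weight of $\M$ at vertex $2$ is $(1,-1,-2)$. The weights of $\M^\Gamma$ at $2$ and $2'$ are $(-1,-3,-4)$ and $(2,2,2)$.
\end{example}

\subsection{Antidiagonals}

\begin{lemma}\label{lem:anti}
Suppose $\M$ is highest-weight. In every $\R_{[p,q]}$, the longest antidiagonals of $\M$ and of $\M^\Gamma$ have the same length.
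\end{lemma}

\begin{proof}
Every antidiagonal of $\M^\Gamma$ is one of $\M$, because $\F$ is phantom for $\M$. For the reverse inequality we may assume $\F\subseteq\R_{[p,q]}$. For $0\le t\le d$, let
\[
K_t=\{(a,b)\in\F:\ a+b=d+1+t\}.
\]
This set has $d-t$ positions, all with $a,b>t$, and $\Gamma$ equals $\gamma_t$ on it.

Let $D$ be a longest antidiagonal of $\M$ in $\R_{[p,q]}$. Let $s$ be the largest number that is a row index of $D$ in $B$ or a column index of $D$ in $A$, with $s=0$ if there is none. Among all longest antidiagonals, choose $D$ to maximize $s$, and put $E=D\setminus\F$. The positions of $D$ in $\F$ all have row index greater than $s$, or all have column index greater than $s$. So there are at most $d-s$ of them. Only $A$ and $B$ share columns or rows with $\F$, so $E\cup K_s$ is an antidiagonal of $\M$ of length at least $|D|$. If $s=d$ or $\gamma_s>0$, it is also an antidiagonal of $\M^\Gamma$, and we are done.

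Otherwise $0<s<d$ and $\beta_s=\beta_{s+1}$. We find a position $u$ that extends $E$.

\smallskip
\noindent\emph{Case 1: $E$ contains a position $(s,b)$ of $B$.} The word $\row(B)$ is high and has equally many letters $s$ and $s+1$. So each of its prefixes has at least as many letters $s+1$ as $s$. Hence $B$ has a positive entry at some $u=(s+1,b')$ with $b'<b$.

\smallskip
\noindent\emph{Case 2: $E$ contains a position $(a,s)$ of $A$.} The walk $\In(A)$ started at $\beta$ is dominant. So each prefix of $\col(A)$ has at least as many letters $s+1$ as $s$. Hence $A$ has a positive entry at some $u=(a',s+1)$ with $a'<a$.

\smallskip
In either case $E\cup\{u\}\cup K_{s+1}$ is an antidiagonal of $\M$ in $\R_{[p,q]}$ of length at least $|D|$. Its value of $s$ is larger, contrary to the choice of $D$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We induct on the number of through vertices. If there are none, Proposition~\ref{prop:bip} applies. Otherwise double one of them, say $j$, and keep the notation of Section~\ref{sec:phantom}. We claim that
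\begin{equation}\label{eq:count}
c_{\Omega,\Lam}=c_{\Omega',\Lam+N\theta}\qquad\text{for all large }N.
\end{equation}

Suppose first that the arrows at $j$ point to the right. Let $\ell$ be the sum of all coordinates of $\Lambda_1,\dots,\Lambda_j$. The entries of $B$ add up to $\ell$ in any filling for $Q$ of weight $\Lam$, and in any filling for $Q'$ of weight $\Lam+N\theta$. Take $N>\ell$. By Lemmas~\ref{lem:walk} and~\ref{lem:hankel}, $\M\mapsto\M^\Gamma$ is a bijection from the highest-weight fillings for $Q$ of profile $\Lam$ to those for $Q'$ of profile $\Lam+N\theta$. By Lemma~\ref{lem:anti}, $\M$ is admissible if and only if $\M^\Gamma$ is. This proves \eqref{eq:count} in this case, and it does so for arbitrary bounds $r_{[p,q]}$.

If the arrows at $j$ point to the left, reflect the $Q$-shape in a line running from southwest to northeast. The result is the shape of the opposite quiver, with the regions in the same order and the same ones phantom. The reflection takes antidiagonals to antidiagonals. It takes a matrix $M$ to a matrix $M^\dagger$ with $\Out(M^\dagger)=\sigma\In(M)$ and $\In(M^\dagger)=\sigma\Out(M)$, so it applies $\sigma$ to every walk. Moreover, $\sigma\theta$ is the weight $\theta$ of the opposite quiver. Thus \eqref{eq:count} follows from the first case.

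The quiver $Q'$ has one through vertex fewer than $Q$. For large $N$, Proposition~\ref{prop:local}, the induction hypothesis and \eqref{eq:count} give
\[
m_{\Omega,\Lam}=m_{\Omega',\Lam+N\theta}=c_{\Omega',\Lam+N\theta}=c_{\Omega,\Lam}.
\]
This proves the theorem.\qed

\end{document}
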